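\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\def\C{\mathbb{C}}
\def\OO{{\cal O}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\z{\mathfrak{z}}
\def\m{\mathfrak{m}}
\def\f{\mathfrak{f}}
\def\lv{\mathfrak{l}}
\def\ii{\mathfrak{i}}
\def\Sh{\mathfrak{S}}
\def\Th{\mathfrak{T}}
\def\w{\dot{w}}
\def\Spec{{\rm Spec}\,}
\def\SO{{\rm SO}}
\def\HSpin{{\rm HSpin}}
\def\PSO{{\rm PSO}}
\def\PSp{{\rm PSp}}
\def\pf{\noindent{\bf Proof. }}
\def\qed{\hfill$\Box$\bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Geometric quotients for sheets of conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every sheet $S$ of conjugacy classes in a complex connected reductive group $G$ has an affine geometric quotient $S/G$, whose normalisation is a shifted torus modulo a subgroup of the Weyl group. For $G$ simple, of any isogeny type, we list the sheets for which the normalisation map is not injective, and those for which it is bijective but not an isomorphism. Along the way we show that exactly five sheets in simple Lie algebras have a non-normal quotient. The singularity arising in type $E_6$ is computed.
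\end{abstract}

\section{Introduction}

The sheets for an action of a connected algebraic group are the irreducible components of the loci on which the orbit dimension is constant. For the adjoint action on a complex semisimple Lie algebra they were classified by Borho and Kraft \cite{BK,bo}, and the orbit space of a sheet $\Sh$ has two classical descriptions. Borho \cite[Satz 5.6]{bo} put it in bijection with the centre of a Levi subalgebra modulo a finite group. Katsylo \cite{katsylo} showed that it is a geometric quotient, isomorphic to a closed subvariety of a Slodowy slice modulo a finite group. The two descriptions give the same variety when $\Sh$ is normal \cite[6.5]{bo}, and this covers the classical types, where all sheets are smooth by a theorem of Im Hof \cite{imhof}. A recent study of the smooth case is in \cite{fruh}. In the exceptional types there are singular sheets, which were listed by Bulois, see \cite{ACE}. We know of no comparison of the two varieties covering these.

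Sheets of conjugacy classes in a reductive group $G$ were classified by Carnovale and Esposito \cite{CE1}, who also proved an analogue of Katsylo's theorem for sheets of spherical classes \cite{CE2}. For an arbitrary sheet $S$ they introduced in \cite{CE3} a surjection $\overline\theta$ from a quotient $Z^\circ s/W(S)^u$ of a shifted torus onto the set $S/G$. Their main result \cite[Theorem 3.6]{CE3} is that $\overline\theta$ is a bijection of sets if $G$ is simple and different from $\PSp_{2\ell}(\C)$, $\PSO_{2\ell}(\C)$ and $\HSpin_{2\ell}(\C)$, $\ell\geq5$. They also showed that injectivity fails in $\HSpin_{20}(\C)$. Later, the local geometry of sheets was reduced to the Lie algebra case in \cite{ACE,ambrosio}. To our knowledge, the existence of a geometric quotient for an arbitrary sheet has remained open.

In this paper we prove that this quotient exists and is affine for every sheet in every connected reductive $G$, and that $\overline\theta$ is its normalisation (Theorem \ref{quotient}). One may then hope that $\overline\theta$ is an isomorphism, at least for simply connected $G$. This is false, but the failures can be determined completely for all simple groups (Theorem \ref{main}). The map $\overline\theta$ is not injective exactly for an explicit family of sheets in $\PSp_{2\ell}(\C)$, $\ell\geq5$, and in $\PSO_{2\ell}(\C)$ and $\HSpin_{2\ell}(\C)$, $\ell\geq9$. It is bijective but not an isomorphism exactly for the sheets attached to six classes of Levi subgroups in type $E$. In all other cases it is an isomorphism. The proof requires settling the same question for Lie algebras: Borho's bijection is an isomorphism onto Katsylo's quotient for all sheets in simple Lie algebras but five (Theorem \ref{lie}).

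The reduction to Lie algebras adapts to quotients the method of \cite{ACE,ambrosio}, and the treatment of exceptional groups in Lemma \ref{one} follows the strategy of \cite{bo,CE3}. For Lie algebras we use the Poisson deformation theory of Namikawa and Losev \cite{namikawa,losev}. It leaves only a short list of sheets, which we handle with the help of the published tables in \cite{dG,dGE,howlett,sommers}. We work over $\C$ throughout.

\section{Basic notions}

Let $G$ be a complex connected reductive group with Lie algebra $\g$, maximal torus $T$ and Weyl group $W$, and let $\w$ denote a representative of $w\in W$. Conjugation is written $g\cdot x$. We write $G^x$ and $\g^x$ for centralisers, $H^\circ$ for the identity component of a group $H$, and $Y_{(n)}$ for the union of the $n$-dimensional orbits in $Y$. A geometric quotient is a surjective invariant morphism whose fibres are the orbits, whose target has the quotient topology, and whose sheaf of invariant functions is the structure sheaf of the target.

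Let $S\subset G_{(n)}$ be a sheet. We recall its description from \cite[\S\S4,5]{CE1}. There are $s\in T$ and a rigid unipotent class $\OO=M\cdot u$ in $M=G^{s\circ}$ such that, setting $Z=Z(M)$ and $D=Z^\circ s$, the Jordan class $J=G\cdot\{tu~|~t\in D,\ G^{t\circ}=M\}$ is dense in $S$. For $t\in D$ the group $M$ is a Levi subgroup of $G^{t\circ}$, and $S$ is the union of the classes
$$\theta(t)=G\cdot\big(t\,{\rm Ind}_M^{G^{t\circ}}(\OO)\big),\qquad t\in D.$$
As in \cite{CE3} we set
$$W(S)^u=\{w\in W~|~wD=D,\ \w\cdot\OO=\OO\}.$$
Then $\theta$ induces a surjection $\overline\theta\colon D/W(S)^u\to S/G$. Under the hypothesis of \cite[Theorem 3.6]{CE3}, $W(S)^u$ is the full stabiliser $W(S)$ of $D$.

\begin{lemma}\label{lift}
For $t_0\in D$ and $x\in\theta(t_0)$ there is a morphism from a neighbourhood of $t_0$ in $D$ to $S$ which lifts $\theta$ and maps $t_0$ to $x$.
\end{lemma}
\pf Let $L=C_G(Z^\circ)$ and let $U$ be the unipotent radical of a parabolic subgroup with Levi factor $L$. By \cite[Propositions 4.5--4.7]{CE1}, $\theta(t)$ meets $(L\cdot tu)U$ in a dense subset. We may assume that $x\in(L\cdot t_0u)U$. For $z\in Z^\circ$ we have $zx\in\overline{\theta(zt_0)}$. For $z$ near $1$ the class of $zx$ has dimension at least $n$, so it is $\theta(zt_0)$. \qed

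Sheets $\Sh\subset\g$ are described in the same way, by a Levi subalgebra $\lv={\rm Lie}(L)$ and a rigid nilpotent orbit $\OO\subset\lv$ \cite{bo}. The role of $D$ is played by the centre $\z$ of $\lv$, and that of $W(S)^u$ by the stabiliser $W(\Sh)$ of $\OO$ in $N_G(L)/L$. We call $\dim\z$ the rank of $\Sh$. Each sheet contains exactly one nilpotent orbit, and sheets that meet contain the same one. In type $A$ distinct sheets are disjoint and only the zero orbit is rigid. Rigid orbits of a simple Lie algebra are stable under all automorphisms \cite[3.9, 3.10]{bo}.

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with centraliser $C$ in $G$. Put $A=C/C^\circ$ and ${\cal E}=e+\g^f$, and let $\f_j$ be the $(-j)$-eigenspace of $h$ in $\g^f$. Dilation by $t^2$, composed with the action of $t^{-h}$, contracts $\cal E$ to $e$. We scale the resulting grading so that linear forms on $\f_j$ have degree $1+j/2$. It then agrees with the usual degree on invariant functions.

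Let $\Sigma$ be a union of sheets containing $e$. Katsylo's theorem \cite{katsylo}, applied to each of them, says the following. The set $X=\Sigma\cap{\cal E}$ is closed in $\cal E$, the map $G\times X\to\Sigma$ is smooth and surjective, $C^\circ$ acts trivially on $X$, and two points of $X$ are $G$-conjugate if and only if they are $A$-conjugate. By smooth descent we get a universally open geometric quotient
\begin{equation}\label{kats}
\Sigma\longrightarrow\Sigma/G=X/A=\Spec\C[\Sigma]^G .
\end{equation}
Thus $\Sigma/G$ is a cone with vertex $[e]$, it is finite over $\g/\!/G$, and the quotients of the sheets in $\Sigma$ are closed subvarieties of it. For a union of sheets in $\g_{(n)}$ with various nilpotent orbits we get a disjoint union of such cones. Note that an irreducible cone is unibranch at its vertex, and is normal if it is normal there.

\section{The geometric quotient of a sheet}

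Let $R=\C[S]^G$. By Lemma \ref{lift}, composition with $\theta$ embeds $R$ in $\C[D]^{W(S)^u}$. The image contains the restrictions of $\C[G]^G=\C[T]^W$, over which $\C[D]$ is finite. Hence $Q=\Spec R$ is an affine variety. We have a morphism $q\colon S\to Q$, and $q\theta\colon D\to Q$ is finite and surjective.

We now describe $Q$ locally. Fix $r\in D$ and put $H=G^r$, $\h=\g^r$ and $\m={\rm Lie}(M)$. If $w\in W$ and $r\in wD$, then $\w\cdot\m$ is a Levi subalgebra of $\h$ with the rigid orbit $\log(\w\cdot\OO)$. Let $\Sh_w$ be the corresponding sheet of $\h$. It has rank $\dim D$ and lies in $\h_{(m)}$, where $m=n-\dim G/H$. The union $\Sigma_r$ of the sheets $\Sh_w$ is $H$-stable, because $H$ is generated by $H^\circ$ and $N_G(T)\cap H$. Let $e$ be a nilpotent element of $\Sh_1$.

\begin{lemma}\label{local}
The fibres of $q$ are the conjugacy classes in $S$. The point $q\theta(r)\in Q$ and the point $[e]\in\Sigma_r/H$ have a common \'etale neighbourhood.
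\end{lemma}
\pf Luna's fundamental lemma \cite{luna} provides a saturated $H$-stable affine open neighbourhood $N$ of $r$ in $H^\circ$ and an $H$-equivariant map $\psi\colon N\to\h$ with $\psi(r)=0$, such that $N_0=N/\!/H$ is \'etale over $G/\!/G$ and over $\h/\!/H$, and
$$G\times^HN\simeq G\times_{G/\!/G}N_0,\qquad N\simeq\h\times_{\h/\!/H}N_0 .$$
In particular $G^y=H^y=H^{\psi(y)}$ for $y\in N$. Let $o\in N_0$ be the image of $r$. Shrinking $N_0$ around $o$, we may assume that $o$ is the only point above $0$, and that $N$ meets $wD$ only if $r\in wD$. We claim that, after further shrinking,
\begin{equation}\label{claim}
S\cap N=\psi^{-1}(\Sigma_r).
\end{equation}

For $r\in wD$, let $J_w$ be the union of the $H^\circ$-classes of the elements $tv$ with $t\in wD\cap N$, $G^{t\circ}=\w\cdot M$ and $v\in\w\cdot\OO$. It is irreducible of dimension $m+\dim D$. Conjugating semisimple parts into $T$, we see that $J\cap N=\bigcup_wJ_w$. Since $G\times N\to G$ is smooth, $S\cap N$ is the closure of this set in $N_{(m)}$.

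Let $y=tv\in J_w$ be as above, and let $z$ be a general element of the centre of $\w\cdot\m$. Then $\psi(y)$ and $z+\log v$ have the same centraliser $\h^y$. The elements of $\h$ with this centraliser form an open subset of its centre, so they all lie in one sheet. The only sheet containing $z+\log v$ is $\Sh_w$. Hence $\psi(J_w)\subset\Sh_w$, which gives the inclusion $\subset$ in \eqref{claim}.

Conversely, consider $Y=(\Sh_w/H^\circ)\times_{\h/\!/H}N_0$. It is \'etale over an irreducible cone, it is finite over $N_0$, and it has a single point above $o$. The cone is unibranch at its vertex, so only one component of $Y$ contains that point. After shrinking $N_0$ we may thus assume that $Y$ is irreducible. By \eqref{kats}, $\psi^{-1}(\Sh_w)\to Y$ is open and its fibres are $H^\circ$-orbits. So $\psi^{-1}(\Sh_w)$ is irreducible of dimension $m+\dim D$, and $J_w$ is dense in it. This proves \eqref{claim}.

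Taking invariant functions commutes with flat base change, so
$$R\otimes_{\C[G]^G}\C[N_0]\simeq\C[S\cap N]^H\simeq\C[\Sigma_r]^H\otimes_{\C[\h]^H}\C[N_0].$$
The closure of $J_1$ in $N_{(m)}$ contains $r\,{\rm Ind}_M^{H^\circ}(\OO)$, which is therefore mapped by $\psi$ to the nilpotent orbit of $\Sh_1$. This proves the second statement.

The classes in $S$ with semisimple part conjugate to $r$ correspond to the $H$-orbits in $S\cap N$ above $o$, hence to the nilpotent $H$-orbits in $\Sigma_r$. These are separated by $\C[\Sigma_r]^H$. Functions on $N_0$ are constant above $o$, so the classes are separated by $R$. Since $r\in D$ is arbitrary, and $\C[G]^G$ separates semisimple classes, the first statement follows. \qed

\begin{theorem}\label{quotient}
Let $S$ be a sheet in a complex connected reductive group $G$. Then $S\to\Spec\C[S]^G$ is a geometric quotient, so $S/G$ is an affine variety. The map $\overline\theta\colon Z^\circ s/W(S)^u\to S/G$ is a morphism, and it is the normalisation of $S/G$.
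\end{theorem}
\pf The map $q$ is surjective, and its fibres are the classes by Lemma \ref{local}. If $\Omega\subset Q$ and $q^{-1}(\Omega)$ is open, then $(q\theta)^{-1}(\Omega)$ is open by Lemma \ref{lift}. Since $q\theta$ is closed and surjective, $\Omega$ is open. For $a\in R$, the invariant functions on $\{a\neq0\}\subset S$ form the ring $R_a$. So $q$ is a geometric quotient.

The morphism $\overline\theta$ is finite and surjective and its source is normal, so it remains to see that it is generically injective. A general $t\in D$ satisfies $G^{t\circ}=M$, and $wt\in D$ only if $wD=D$. Suppose that $\theta(t)=\theta(t')$. Then $t'=wt$ for some $w$ stabilising $D$, and the classes $\OO$ and $\w^{-1}\cdot\OO$ are conjugate under $G^t$. Hence $\w\w'\cdot\OO=\OO$ for some $w'\in W$ fixing $t$. The element $ww'$ lies in $W(S)^u$ and maps $t$ to $t'$. \qed

The fibre of $\overline\theta$ above $\theta(r)$ is thus the set of branches of $\Sigma_r/H$ at $[e]$, that is, the set of $H$-conjugacy classes of sheets $\Sh_w$ meeting $H\cdot e$.

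\begin{corollary}\label{criterion}
Assume that $\Sh_1$ is the only sheet in $\Sigma_r$ containing $e$. Then $\overline\theta^{\,-1}(\theta(r))$ is a single point. If $\Sh_1/H^\circ$ is normal, then $S/G$ is normal at $\theta(r)$. The converse holds if $H$ is connected.
\end{corollary}
\pf The connected component of $[e]$ in $\Sigma_r/H$ is the quotient of the irreducible cone $\Sh_1/H^\circ$ by its stabiliser in $H/H^\circ$. \qed

\begin{remark}\label{additive}{\rm
Lemma \ref{lift} and the results of this section hold, with the same proofs, for a sheet $\Sh\subset\g$. There $r\in\z$, the group $H$ is connected, and $\psi(x)=x-r$. In particular, $\Sh/G$ is normal if and only if the inclusion $\C[\Sh]^G\subset\C[\z]^{W(\Sh)}$ is an equality.}
\end{remark}

\section{Quotients for sheets in a simple Lie algebra}

In this section $G$ is simple and adjoint, $\Sh\subset\g$ is the sheet attached to $(\lv,\OO)$, $e\in\Sh$ is nilpotent and $X=\Sh\cap{\cal E}$. We identify $\g$ with $\g^*$ by the Killing form, and write $\kappa(x)=(x,x)$.

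Let $P$ be a parabolic subgroup with Lie algebra $\lv+\mathfrak u$, and let $\cal Y$ be the normalisation of $G\times^P(\z+\overline\OO+\mathfrak u)$. It maps to $\z$, and it has a proper moment map $\varphi\colon{\cal Y}\to\g$ with image $\overline\Sh$. The fibre of $\cal Y$ above $0\in\z$ contains an open orbit $\tilde O$, which is a finite cover of $G\cdot e$. The group $A$ acts transitively on the fibre $F\subset\tilde O$ above $e$. The variety ${\cal X}_0=\Spec\C[\tilde O]$ is normal and finite over $\overline{G\cdot e}$, and it is graded by dilations.

We use the following result of Namikawa \cite{namikawa} and Losev \cite[\S\S2.4, 4.3, 4.4]{losev}, see also \cite[Proposition 7.2.2]{LMM}. It applies because $\OO$ is rigid.
\begin{quote}
There are a reflection group $W'$ on $\z$ and a graded Poisson deformation ${\cal X}\to B=\z/W'$ of ${\cal X}_0$ such that $\Spec\C[{\cal Y}]\simeq{\cal X}\times_B\z$ as graded Poisson deformations. Every graded Poisson deformation of ${\cal X}_0$ over a positively graded base is isomorphic to the pull-back of $\cal X$ along a unique graded morphism to $B$.
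\end{quote}
In degree one, the Lie algebras $\C[{\cal X}]_1$ and $\C[{\cal Y}]_1$ are central extensions of $\C[{\cal X}_0]_1$. As $\g$ is semisimple, the map $\g\to\C[{\cal X}_0]_1$ lifts uniquely to each of them. Hence $\varphi$ factors through a finite map $\varphi\colon{\cal X}\to\g$, and $G$ acts on $\cal X$ over $B$.

\begin{proposition}\label{components}
For $y\in F$, let $X_y$ be the image in $\g$ of the connected component of $\varphi^{-1}({\cal E})\subset{\cal Y}$ through $y$. Then $X=\bigcup_yX_y$, and:
\begin{enumerate}
\item $X_y$ is isomorphic, as a cone, to the affine space $B$, and it is fixed pointwise by the stabiliser $A_y$;
\item if $A_y=A_{y'}$, then $X_y=X_{y'}$.
\end{enumerate}
In particular, if $A_y$ is normal in $A$, then $\Sh$ is smooth and $\Sh/G$ is normal.
\end{proposition}
\pf The map ${\cal Y}\to{\cal X}\times_B\z$ is proper and surjective with connected fibres. We may therefore work with the scheme ${\cal Z}=\varphi^{-1}({\cal E})\subset{\cal X}$, provided we show that ${\cal Z}\simeq F\times B$.

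The slice $\cal E$ meets $\overline{G\cdot e}$ transversally, and only at $e$. So the fibre of ${\cal Z}\to B$ above $0$ is the reduced set $F$, and ${\cal Z}\to B$ is \'etale along $F$. The contracting action on $\cal E$ lifts to $\cal Z$. The grading of $\C[{\cal Z}]$ is bounded below because $\cal Z$ is finite over $\cal E$, so $\cal Z$ is finite over $B$ by the graded Nakayama lemma. The image of the non-\'etale locus is a closed cone in $B$ missing $0$, hence it is empty. Since $B$ is an affine space, ${\cal Z}\simeq F\times B$. We obtain sections $\sigma_y\colon B\to{\cal X}$, fixed by $A_y$, and graded maps $\varphi\sigma_y\colon B\to{\cal E}$ with images $X_y$. These images cover $\overline\Sh\cap{\cal E}=X$.

1. A graded map of cones is a closed embedding if its differential at the vertex is injective. Let $v\colon\Spec\C[\varepsilon]\to B$, with $\varepsilon^2=0$, be a homogeneous tangent vector at $0$ such that $\varphi\sigma_yv$ is the constant map $e$. Let ${\cal X}_v$ be the induced deformation and ${\cal X}_v^\circ$ its open subscheme supported on $\tilde O$. Acting on the section $\sigma_yv$ gives a map $G\times\Spec\C[\varepsilon]\to{\cal X}_v^\circ$. It is faithfully flat, since it is so modulo $\varepsilon$, and its composition with $\varphi$ factors through $G\cdot e$. Hence $\varphi$ induces a graded Poisson map
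$${\cal X}_v^\circ\longrightarrow(G\cdot e)\times\Spec\C[\varepsilon],$$
which is \'etale since it is so modulo $\varepsilon$. \'Etale covers extend uniquely to nilpotent thickenings. Therefore ${\cal X}_v^\circ\simeq\tilde O\times\Spec\C[\varepsilon]$, compatibly with gradings and Poisson structures. By flatness and the equality $\C[{\cal X}_0]=\C[\tilde O]$, we have $\C[{\cal X}_v]=\C[{\cal X}_v^\circ]$. So ${\cal X}_v$ is the trivial deformation, and $v=0$ by uniqueness of the classifying map.

2. If $A_y=A_{y'}$, there is a $G$-automorphism of the cover $\tilde O\to G\cdot e$ sending $y$ to $y'$. It defines a graded Poisson automorphism of ${\cal X}_0$, which by universality extends to $\cal X$, over a graded automorphism of $B$. The extension preserves $\varphi$, by uniqueness of the lift of $\g$. So it maps $\sigma_y(B)$ to $\sigma_{y'}(B)$, and $X_y=X_{y'}$.

If $A_y$ is normal, then $X\simeq B$, and the last assertion follows from \eqref{kats}. \qed

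The triviality argument in part 1 is an infinitesimal version of one used in \cite[\S4]{losev}. Since $A$ is abelian in the classical types, the proposition recovers Im Hof's theorem.

We shall also need a known bound on tangent spaces, cf.\ \cite{PT}. The rank of ${\rm ad}\,x$ is constant for $x\in X$, so every $\xi\in T_eX$ satisfies $[\xi,\g^e]\subset[e,\g]=(\g^e)^\perp$. In other words, $\xi\perp[\g^e,\g^e]$. Therefore
\begin{equation}\label{tangent}
T_eX\subset\textstyle\bigoplus_j\f_j,\quad\mbox{where $j$ runs over the weights of $h$ on }\g^e/[\g^e,\g^e].
\end{equation}

In $E_7$, we denote by $(A_3+A_1)'$ the class of Levi subalgebras of type $A_3+A_1$ that are contained in one of type $E_6$.

\begin{theorem}\label{lie}
Let $\g$ be simple. Then $\z/W(\Sh)\to\Sh/G$ is an isomorphism, that is, $\Sh/G$ is normal, except precisely when $\OO=0$ and $\lv$ has one of the following types:
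$$A_3+A_1\mbox{ in }E_6;\qquad(A_3+A_1)'\mbox{ in }E_7;$$
$$A_3+A_1,\quad A_3+2A_1,\quad A_5+A_1\ \mbox{ in }E_8.$$
\end{theorem}
\pf By Proposition \ref{components} we may assume that $A$ is not abelian, so $\g$ is exceptional. If $\g$ is not of type $E_6$, then $-1\in W(\Sh)$. If in addition $\Sh$ has rank at most one, then $\kappa$ generates $\C[\z]^{W(\Sh)}$ and we are done. The remaining sheets are read off from the component groups in \cite[\S8.4]{CM} and the induction tables in \cite{dGE}. They are listed in Table \ref{tab}. The groups $W(\Sh)$ quoted below are from \cite{howlett}.

\begin{table}[ht]
\caption{Types of $\lv$ for the remaining sheets. The orbit $\OO$ has Jordan type $(2^2,1^4)$ in $D_4$, type $(2^4,1^4)$ in $D_6$, and is zero otherwise.}\label{tab}
\vskip0.3cm
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\g$ & $e$ & $A$ & (a) & (b) & (c) & (d)\\
\hline
$F_4$ & $F_4(a_3)$ & $S_4$ & & & $B_2$ & \\
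$E_6$ & $D_4(a_1)$ & $S_3$ & $2A_2+A_1$ & $D_4$ & & $A_3+A_1$\\
$E_7$ & $E_7(a_5)$ & $S_3$ & $2A_2+A_1$ & $D_4$ & & $(A_3+A_1)'$\\
$E_8$ & $E_8(b_5)$ & $S_3$ & $2A_2+A_1$ & $D_4$ & & $A_3+A_1$\\
$E_8$ & $E_8(a_6)$ & $S_3$ & $2A_2+2A_1$ & $D_4+A_1$ & & $A_3+2A_1$\\
$E_8$ & $E_8(b_6)$ & $S_3$ & $A_3+A_2+A_1$ & $D_4+A_2$ & & \\
$E_8$ & $E_8(a_7)$ & $S_5$ & & & $D_6$ & $A_5+A_1$\\
\hline
\end{tabular}
\end{table}

\medskip\noindent\underline{Column (a).} Here $e$ is even and $P$ can be taken to be its Jacobson--Morozov parabolic subgroup. Then $G^e\subset P$, so $A_y=A$ and Proposition \ref{components} applies.

\medskip\noindent\underline{Column (b).} We may induce in stages, first replacing the factor $D_4$ by $D_5$. The orbit induced in $\mathfrak{so}_{10}$ has Jordan type $(3^2,1^4)$. The fibre above an element $x$ of this orbit consists of lines $\Lambda$ with $x^2(\Lambda^\perp)\subset\Lambda$. These are the two lines in the plane ${\rm Im}\,x^2$ that are isotropic for the form $(x^2v,x^2v')\mapsto\langle x^2v,v'\rangle$. They are exchanged by the centraliser of $x$. So the first stage has degree two, and $|F|=[A:A_y]$ is even. A subgroup of even index in $S_3$ is normal, so Proposition \ref{components} applies.

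\medskip\noindent\underline{Column (c).} Here $W(\Sh)$ is the Weyl group of type $B_2$, with degrees $2$ and $4$. It suffices to find an element of degree $4$ in $\C[X]^A$ which is not a multiple of $\kappa^2$. The element $e$ is distinguished, so $C=A$. By \cite[\S3]{dG}, the only weight of $h$ on $\g^e/[\g^e,\g^e]$ is $2$. By \eqref{tangent} and Proposition \ref{components}, the projection $p\colon{\cal E}\to\f_2$ maps $X_y$ isomorphically onto a linear plane $\Pi$. The function $\kappa|_{\cal E}$ has degree $2$, so it comes from a linear form on $\f_2$. This form is non-zero on $\Pi$, and we let $\C v$ be its kernel in $\Pi$. We need a $C$-invariant quadratic form on $\f_2$ which does not vanish at $v$.

Choose a split real form of $\g$ containing $(e,h,f)$, and take $P$ and $L$ defined over $\mathbb R$. Complex conjugation $\sigma$ acts on $\cal Y$ and normalises $C$. The groups $S_4$ and $S_5$ have trivial centre and only inner automorphisms. Hence there is $c\in C$ such that $\sigma'=c\sigma$ commutes with $C$, and then $\sigma'^2=1$. The points $y$ and $\sigma'y$ of $F$ have the same stabiliser, so $\sigma'X_y=X_{\sigma'y}=X_y$. Thus $\Pi$ and $\C v$ are $\sigma'$-stable, and we may take $v$ in the $C$-stable real form $\f_2^{\sigma'}$. A positive definite $C$-invariant form on $\f_2^{\sigma'}$ does not vanish at $v$.

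\medskip\noindent\underline{Column (d), type $E_6$.} The group $W(\Sh)$ is generated by one reflection of the plane $\z$, so it has an invariant of degree one. On the other hand, $\C[\Sh]^G$ is a quotient of $\C[{\cal E}]^C$, whose part of degree one is $({\rm Lie}(C)^*)^C$. Now $e$ is distinguished in a Levi subalgebra $\lv_0$ of type $D_4$, and ${\rm Lie}(C)$ is the two-dimensional centre of $\lv_0$. The group $N_G(L_0)/L_0\simeq S_3$ acts on this centre by its reflection representation. It preserves $L_0\cdot e$, so its elements have representatives in $C$. Hence $\C[\Sh]^G$ is zero in degree one, and $\Sh/G$ is not normal.

\medskip\noindent\underline{Column (d), $A_5+A_1$.} The group $W(\Sh)\simeq(\mathbb Z/2)^2$ has two independent quadratic invariants on the plane $\z$. Since $e$ is distinguished, the part of degree two of $\C[{\cal E}]^C$ is $(\f_2^*)^C$. The conjugacy classes of $C=S_5$ have the following sizes, centralisers in $G$ \cite{sommers}, and resulting traces on $\g$:
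$$\begin{array}{c|c|c|c|c|c|c}
1&10&15&20&20&30&24\\
E_8&E_7+A_1&D_8&E_6+A_2&A_5+A_2+A_1&D_5+A_3&2A_4\\
248&24&-8&5&-3&0&-2
\end{array}$$
The average trace is $3$. So $\g^C$ is spanned by $e,h,f$, and $\f_2^C=\C f$. Therefore $\C[\Sh]^G$ is one-dimensional in degree two, and $\Sh/G$ is not normal.

\medskip\noindent\underline{Column (d), the other three sheets.} Choose $r\in\z$ such that $\h=\g^r$ has type $E_6+A_1$ if $\lv$ has type $A_3+2A_1$, and type $E_6$ otherwise. There is a single class of Levi subalgebras of $\h$ with the type of $\lv$, and its component in $E_6$ is $A_3+A_1$. So $\Sigma_r$ is a single sheet, and its quotient is not normal. We conclude by Corollary \ref{criterion} and Remark \ref{additive}. \qed

\section{Normality of $S/G$}

We now take $G$ simple. In order to apply Corollary \ref{criterion}, we must know when two of the sheets $\Sh_w$ can meet. We begin with classical Lie algebras.

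Let $V$ be a symplectic space, in which case we set $\epsilon=0$, or an orthogonal space, in which case we set $\epsilon=1$. Let $I(V)$ be its isometry group and $\ii(V)$ the Lie algebra of $I(V)$. A sheet of $\ii(V)$ has {\em type} $(\nu;\mu)$ if its Levi subalgebra is $\prod_a\mathfrak{gl}_{\nu_a}\times\ii(V^0)$ and its rigid orbit has Jordan type $\mu$ on $V^0$. We count $\mathfrak{so}_2$ as $\mathfrak{gl}_1$. A non-empty rigid partition has a part equal to $1$ \cite[\S7.3]{CM}. The type determines the sheet, unless $\epsilon=1$, $\mu=\emptyset$ and all $\nu_a$ are even. In that case there are two sheets, and they contain distinct very even orbits.

For a partition $\lambda$, completed by zeros, and $i\geq0$, put
$$n_i(\lambda)=\lambda_1+\dots+\lambda_i+\epsilon i,\qquad\tau_i(\lambda)=\lfloor n_i(\lambda)/2\rfloor .$$
For rigid partitions $\mu,\mu'$ with $|\mu|\equiv|\mu'|\bmod2$, put
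$$\delta_i=\tau_i(\mu')-\tau_i(\mu),\qquad c_k(\mu,\mu')=2\delta_k-\delta_{k-1}-\delta_{k+1}\quad(k\geq1).$$
Let $\alpha(\mu,\mu')$ and $\beta(\mu,\mu')$ be the partitions in which $k$ has multiplicity $\max(c_k,0)$ and $\max(-c_k,0)$, respectively. They have no common part. Unions and inclusions of partitions refer to multisets of parts. The next lemma is a form of the well-known additivity of symbols under induction.

\begin{lemma}\label{partitions}
The Jordan type $\lambda$ of the nilpotent elements in a sheet of type $(\nu;\mu)$ satisfies
\begin{equation}\label{tau}
\tau_i(\lambda)=\tau_i(\mu)+\textstyle\sum_a\min(i,\nu_a).
\end{equation}
The types $(\nu;\mu)$ and $(\nu';\mu')$ give the same $\lambda$ if and only if, for all $k$, the multiplicity of $k$ in $\nu$ minus its multiplicity in $\nu'$ is $c_k(\mu,\mu')$. In particular, a sheet through a given nilpotent element is determined by $\mu$.
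\end{lemma}
\pf By \cite[Theorem 7.3.3]{CM}, $\lambda$ is the collapse of $\mu+2\nu^t$. A step of the collapse takes the largest part $b\not\equiv\epsilon\bmod2$ of odd multiplicity. It moves a box from the last row $i$ of length $b$ to the first row $j$ of length less than $b-1$. This lowers the odd numbers $n_i,\dots,n_{j-1}$ by one, so it preserves $\tau$. This proves \eqref{tau}.

Next, $\tau$ is injective on Jordan types. Otherwise there would be Jordan types $\lambda,\lambda'$ with the same $\tau$ and with $n_i(\lambda)=n_i(\lambda')+1$ odd for some $i$. Then $\lambda_i=\lambda_{i+1}$ and $n_{i\pm1}(\lambda)$ are even. Hence
$$n_{i-1}(\lambda')+n_{i+1}(\lambda')\geq n_{i-1}(\lambda)+n_{i+1}(\lambda)=2n_i(\lambda)>2n_i(\lambda'),$$
which contradicts $\lambda'_i\geq\lambda'_{i+1}$.

So the two types give the same $\lambda$ exactly when $\sum_a\min(i,\nu_a)-\sum_a\min(i,\nu'_a)=\delta_i$ for all $i$. Both sides vanish at $0$ and are eventually constant, so it suffices to compare their second differences. This is the stated condition. For $\mu=\mu'$ it reads $\nu=\nu'$, and the last assertion follows. \qed

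Let $\mu\neq\mu'$, and let $\Th_1,\Th_2$ be sheets of types $(\alpha(\mu,\mu');\mu)$ and $(\beta(\mu,\mu');\mu')$. By the lemma, their nilpotent elements have the same Jordan type $\lambda$. One of $\mu,\mu'$ is non-empty, so one of the sheets is $I(V)$-stable. Therefore, if $\epsilon=1$, then $\lambda$ has an odd part. In all cases the two sheets are $I(V)$-stable and contain a common nilpotent element $e$.

\begin{lemma}\label{transversal}
The subvarieties $Y_1=\Th_1/I(V)^\circ$ and $Y_2=\Th_2/I(V)^\circ$ of $Y=(\Th_1\cup\Th_2)/I(V)^\circ$ intersect in the reduced point $[e]$.
\end{lemma}
\pf For the moment, let $(\nu;\mu)$ denote the type of either sheet. For $z=(z_a)$ in the centre of its Levi subalgebra and $x\in\theta(z)$, put
$$Q_i(T)=T^{\tau_i(\mu)}\prod_a(T-z_a^2)^{\min(i,\nu_a)} .$$
By \eqref{tau}, its degree is $d=\tau_i(\lambda)$ for both sheets. We claim that its coefficients are regular functions of $x\in\Th_1\cup\Th_2$. If $i$ exceeds all parts of $\alpha$ and $\beta$, then $Q_i(t^2)=t^{2d-\dim V}\det(t-x)$ and the claim is clear. Assume that it does not. In the collapse a part decreases only when it is $\not\equiv\epsilon\bmod2$, and then by one. Hence $\lambda_i\geq2-\epsilon$.

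Fix $v_1,\dots,v_i\in V$ and let $\Delta_x(t)=\det\big(\langle v_a,(t-x)^{-1}v_b\rangle\big)$. Since $x\in\ii(V)$, we have $\Delta_x(-t)=(-1)^{\epsilon i}\Delta_x(t)$. So we can write
$$t^{-\epsilon i}\Delta_x(t)=g_x(t^2),\qquad g_x(T)=\textstyle\sum_{j\geq1}b_j(x)T^{-j},$$
with polynomial functions $b_j$. The product of the $i$ largest invariant factors of $x$ is a denominator for $\Delta_x$. For general $z$ this product is $t^{\mu_1+\dots+\mu_i}\prod_a(t^2-z_a^2)^{\min(i,\nu_a)}$. By parity, $Q_ig_x$ is then a polynomial in $T$. Writing $Q_i=\sum_kq_kT^k$, with $q_d=1$, we get
\begin{equation}\label{hankel}
\textstyle\sum_{k=0}^dq_k\,b_{j+k}(x)=0\qquad(j\geq1).
\end{equation}
By Lemma \ref{lift} and continuity, this holds for all $z$ and all $x\in\theta(z)$.

Decompose $V$ orthogonally into Jordan blocks of $e$ of size $\equiv\epsilon\bmod2$, and pairs of dual isotropic blocks of the other parity. Order them by decreasing size, and let $v_a$ generate the $a$-th block. If the blocks $i$ and $i+1$ form a dual pair with generators $v,v'$, take instead $v_i=v+ev'$. In that case $\lambda_i\geq2$ and $\langle v_i,e^{\lambda_i-2}v_i\rangle=2\langle v,e^{\lambda_i-1}v'\rangle\neq0$. The matrix defining $\Delta_e$ is block diagonal. Its determinant has a pole at $0$ of order $\lambda_1+\dots+\lambda_i$, or one less in the case just described. So $g_e$ is a polynomial in $T^{-1}$ of degree exactly $d$, and the matrix $(b_{j+k}(e))_{1\leq j\leq d,\,0\leq k<d}$ is invertible. By Cramer's rule applied to \eqref{hankel}, the $q_k$ are well defined and regular near $e$. Every point of $\Th_1\cup\Th_2$ can be moved near $e$ by conjugation and dilation, and the claim follows.

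The power sums $\sum_a\min(i,\nu_a)z_a^{2j}$ of the roots of $Q_i$ are thus regular on $Y$. So are their second differences in $i$, which are the functions $p_{k,j}=\sum_{\nu_a=k}z_a^{2j}$, $j\geq1$. If $k$ is a part of $\alpha$, then $p_{k,j}$ vanishes on $Y_2$. These functions generate the maximal ideal of the vertex in $\C[Y_1]^{I(V)}$, because this ring consists of polynomials in $z$ invariant under sign changes and under permutations of blocks of equal size. This proves the lemma if $\epsilon=0$.

If $\epsilon=1$, we may assume by symmetry that $\mu'\neq\emptyset$. A general element of $\Th_2$ is then centralised by a reflection, so $I(V)/I(V)^\circ$ acts trivially on $Y_2$. Every anti-invariant function on $Y_1$ extends to an anti-invariant function on $Y$, which must vanish on $Y_2$. Hence the ideal of $Y_2$ restricts to the maximal ideal of the vertex of $Y_1$. \qed

Assume that $G$ has type $B$, $C$ or $D$. Let $\pi\colon\tilde G\to G$ be its simply connected cover and $V$ the natural module of $\tilde G$. Let $\tilde S$ be a sheet lifting $S$, with shifted torus $\tilde D$ lifting $D$. A general element of $\tilde S$ has rigid Jordan types $\mu^+$ and $\mu^-$ at the eigenvalues $1$ and $-1$. Its other eigenvalues come in pairs $t_a^{\pm1}$, whose multiplicities $\nu_a$ form a partition $\nu$. On $\tilde D$ the $t_a$ take arbitrary values in $\C^*$. Another choice of lift can at most exchange $\mu^+$ and $\mu^-$.

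\begin{lemma}\label{one}
Let $G$ be simple and $r\in D$. Then $\Sh_1$ is the only sheet in $\Sigma_r$ containing $e$, except possibly when $G$ is $\PSp_{2\ell}(\C)$, $\PSO_{2\ell}(\C)$ or $\HSpin_{2\ell}(\C)$ and $\mu^+\neq\mu^-$. In that case there is at most one other such sheet.
\end{lemma}
\pf Two sheets that meet have the same components in the factors of $\h$ of type $A$. This settles type $A$.

In types $B$, $C$ and $D$, let $\tilde r\in\tilde D$ lift $r$, and let $V_{\pm1}$ be its eigenspaces for $\pm1$. Then $\h$ is the product of $\ii(V_1)$, $\ii(V_{-1})$ and general linear algebras. If $r\in wD$, then $\tilde r\in kw\tilde D$ for some $k\in{\rm Ker}\,\pi$. The rigid partitions of $\Sh_w$ in the first two factors are $(\mu^+,\mu^-)$ if $k$ acts trivially on $V$, and $(\mu^-,\mu^+)$ if $k$ acts as $-1$. The second possibility occurs only in the three groups of the statement. By Lemma \ref{partitions}, each ordered pair accounts for at most one sheet through $e$.

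Let $G$ be exceptional and let $e\in\Sh_w$. The extended Dynkin diagram shows that $\h$ has at most one simple factor $\h_1$ not of type $A$. The root systems of $\m$ and $\w\cdot\m$ are isometric, and so are their parts in the factors of type $A$. Hence their parts in $\h_1$ are isometric. Also, $\m$ has at most one simple factor not of type $A$, and $\w$ maps this factor and its rigid orbit to those of $\w\cdot\m$.

If $\h_1$ is exceptional, its isometric Levi subsystems are conjugate, apart from the pairs $3A_1$, $A_3+A_1$ and $A_5$ in $E_7$. The two members of each pair have different Richardson orbits \cite{dGE}. Since rigid orbits are stable under automorphisms, $\Sh_w=\Sh_1$.

If $\h_1$ is classical, let $(\nu;\mu)$ and $(\nu';\mu')$ be the types of the two sheets in $\h_1$. By Lemma \ref{partitions} it is enough to show that $\mu=\mu'$. In types $B$ and $C$ the root lengths give $|\mu|=|\mu'|$, whence $\mu=\mu'$. The same conclusion holds in type $D$ if there is a factor not of type $A$. Otherwise $\mu,\mu'\in\{\emptyset,(1^4),(1^6)\}$. We compute $c_3(\emptyset,(1^4))=1$ and $c_5(\emptyset,(1^6))=c_5((1^4),(1^6))=1$. But the multiplicities of $3$ and $5$ in $\nu$ and $\nu'$ agree, as they count the components of type $A_2$ and $A_4$. So $\mu=\mu'$. \qed

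We can now prove the main result.

\begin{theorem}\label{main}
Let $S$ be a sheet in a simple group $G$. Then $\overline\theta\colon Z^\circ s/W(S)^u\to S/G$ is an isomorphism of varieties, except precisely in the following cases.
\begin{enumerate}
\item $G$ is $\PSp_{2\ell}(\C)$, $\PSO_{2\ell}(\C)$ or $\HSpin_{2\ell}(\C)$, $\mu^+\neq\mu^-$, and $\nu$ strictly contains $\alpha(\mu^+,\mu^-)\cup\beta(\mu^+,\mu^-)$. Then $\overline\theta$ is not injective.
\item $u=1$ and $G^{s\circ}$ is a Levi subgroup of a parabolic subgroup of $G$, of one of the following types:
$$A_3+A_1\mbox{ in }E_6;\qquad(A_3+A_1)'\mbox{ in }E_7;$$
$$A_3+A_1,\quad A_3+2A_1,\quad A_3+A_2+A_1,\quad A_5+A_1\ \mbox{ in }E_8.$$
Then $\overline\theta$ is bijective, but $S/G$ is not normal.
\end{enumerate}
\end{theorem}
\pf By Theorem \ref{quotient}, $\overline\theta$ is an isomorphism if and only if $S/G$ is normal. Note that $\Sh_1/H^\circ$ is the product of the centre of $\h$ and of quotients of sheets in the simple factors of $\h$.

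\medskip\noindent\underline{$G$ is exceptional.} By Lemma \ref{one} and Corollary \ref{criterion}, $\overline\theta$ is bijective. Moreover, $S/G$ is normal unless, for some $r\in D$, a component of $\Sh_1$ is one of the five sheets of Theorem \ref{lie}. In that case $u=1$, because the other factors of $\h$ have type $A$. In $E_6$ and $E_7$ this gives the groups $M$ in the statement.

In $E_8$ the possible types of $\h$ are $E_8$, $E_7$, $E_7+A_1$, $E_6$, $E_6+A_1$ and $E_6+A_2$. The first gives the three Levi subgroups of Theorem \ref{lie}. In the others, the root system of $M$ is conjugate to the union of $A_3+A_1\subset E_6$ with a subsystem of $E_6^\perp=A_2$. If this subsystem is empty or of type $A_1$, then $M$ is a Levi subgroup of the Levi subgroup $E_6+A_1$. If it is $A_2$, then a basis for the roots of $M$ is obtained from the extended diagram by removing the nodes $1,5,7$, in Bourbaki's numbering. Their marks $2,5,3$ are coprime, so $Z(M)$ is connected and $M$ is a Levi subgroup of $G$.

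Conversely, let $M$ be in the list. For $A_3+A_2+A_1$, take $r\in Z(M)=D$ with centraliser of type $E_6+A_2$. In the other cases take $r\in D\cap Z(G)$, which exists because $Z(M)=Z(G)Z(M)^\circ$. Then $H$ is connected and $\Sh_1/H$ is not normal, so neither is $S/G$.

\medskip\noindent\underline{$G$ is classical.} Now $\Sh_1/H^\circ$ is always normal. By Lemma \ref{one} we may assume that $\mu^+\neq\mu^-$ and that some $k\in{\rm Ker}\,\pi$ acts on $V$ as $-1$. Write $\alpha,\beta$ for the partitions in the statement, and let $\Th_1,\Th_2,Y_1,Y_2,\lambda$ be attached to $(\mu^+,\mu^-)$ as in Lemma \ref{transversal}.

We first observe that two elements $x,x'\in\tilde G$ are conjugate if they have the same Jordan form on $V$, of type $\lambda$ at both eigenvalues $\pm1$. This is clear for $\epsilon=0$. For $\epsilon=1$, recall that $\lambda$ has an odd part. So the image of $x$ commutes with isometries $g_\pm$ of determinant $-1$, acting as $-1$ on one odd block with eigenvalue $\pm1$ and trivially on its orthogonal complement. Hence the images of $x$ and $x'$ are conjugate in $\SO(V)$. In the Clifford algebra, a lift of $g_+g_-$ anticommutes with $x$. So the two lifts of the image of $x$ are conjugate, and the observation follows.

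The components of $\Sh_1$ in $\ii(V_{\pm1})$ have types $(\nu^\pm;\mu^\pm)$, with $\nu^+\cup\nu^-\subset\nu$. If a second sheet of $\Sigma_r$ contains $e$, then its rigid partitions are $(\mu^-,\mu^+)$, and Lemma \ref{partitions} gives $\nu^+\supset\alpha$ and $\nu^-\supset\beta$. So $S/G$ is normal if $\nu\not\supset\alpha\cup\beta$.

Suppose that $\nu=\alpha\cup\beta$. We need only consider the points $r$ with $\nu^+=\alpha$ and $\nu^-=\beta$. Let $x\in\theta(\tilde r)$ have semisimple part $\tilde r$. By the observation, $g\cdot x=kx$ for some $g\in\tilde G$. Then $\pi(g)\in H$ preserves the orbit $H^\circ\cdot e$ and exchanges $V_1$ with $V_{-1}$. The connected component of $[e]$ in $\Sigma_r/H^\circ$ is therefore
$$(Y_1\times Y_2)\cup(Y_2\times Y_1)\subset Y\times Y,$$
and $\pi(g)$ exchanges its two irreducible components. By Lemma \ref{transversal} they intersect in a reduced point. So an invariant function on the union is the same as a function on $Y_1\times Y_2$ invariant under the stabiliser of that component. Since $Y_1\times Y_2$ is normal, $\Sigma_r/H$ is normal at $[e]$. By Lemma \ref{local}, $S/G$ is normal.

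Finally, suppose that $\nu=\alpha\cup\beta\cup\gamma$ with $\gamma\neq\emptyset$. Choose $\tilde r\in\tilde D$ with $t_a=1$ on the blocks of $\alpha$, $t_a=-1$ on those of $\beta$, and $t_a$ general on those of $\gamma$. Choose $\tilde r'\in\tilde D$ in the same way, with $t_a$ replaced by $-t_a$ on the blocks of $\gamma$. By the observation, $k\theta(\tilde r)=\theta(\tilde r')$, so the images $r,r'\in D$ satisfy $\theta(r)=\theta(r')$. Assume that $r'=wr$ with $w\in W(S)^u$. Then $\tilde r'=k'w\tilde r$ for some $k'\in{\rm Ker}\,\pi$. It follows that $k'w\tilde D=\tilde D$, and hence that $k'\tilde S=\tilde S$. Since $\mu^+\neq\mu^-$, the element $k'$ acts trivially on $V$. So $\tilde r$ and $\tilde r'$ have the same eigenvalues, which is false. Hence $\overline\theta$ is not injective. \qed

\begin{corollary}
Let $G$ be simple. Then $\overline\theta$ is bijective for all sheets of $G$ if and only if $G$ is none of $\PSp_{2\ell}(\C)$ with $\ell\geq5$, $\PSO_{2\ell}(\C)$ with $\ell\geq9$, and $\HSpin_{2\ell}(\C)$ with $\ell\geq10$.
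\end{corollary}
\pf In case 1 of the theorem we have $\ell=|\lambda|+|\gamma|$ with $\gamma\neq\emptyset$. The orbit of type $\lambda$ lies in two sheets, so it lies in a Lie algebra with a factor not of type $A$. This forces $|\lambda|\geq4$ if $\epsilon=0$, and $|\lambda|\geq8$ if $\epsilon=1$. Recall that $\ell$ is even for $\HSpin_{2\ell}(\C)$.

Conversely, for $\epsilon=0$ take $(\mu^+,\mu^-)=(\emptyset,(1^2))$ and $\nu=(2,1^{\ell-3})$. Here $\alpha=(2)$ and $\beta=(1)$. For $\epsilon=1$ take $(\mu^+,\mu^-)=(\emptyset,(1^4))$ and $\nu=(3,2,1^{\ell-7})$. Here $\alpha=(3,1)$ and $\beta=(2)$. \qed

\section{An example: the non-normal quotient in type $E_6$}

Let $G$ be adjoint of type $E_6$, let $M$ be a Levi subgroup of type $A_3+A_1$, and let $u=1$. For $r\neq1$ in $D=Z(M)$, all simple factors of $\g^r$ are classical, so the surface $S/G$ is normal at $\theta(r)$. The remaining point $\theta(1)$ is the unipotent class $D_4(a_1)$. There, $S/G$ is modelled on the cone $\Sh/G$, where $\Sh\subset\g$ is the sheet attached to $(\m,0)$. In particular, this cone is normal away from its vertex. We have $\C[\z]^{W(\Sh)}=\C[a,\kappa]$ with $a$ linear, and we claim that
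$$\C[\Sh]^G=\C[\kappa,\,a^2,\,a\kappa,\,a^3].$$

The right-hand side is spanned by all monomials in $a$ and $\kappa$ other than $a$, so the inclusion $\subset$ was shown in the proof of Theorem \ref{lie}. By \eqref{tangent} and \cite[\S3]{dG}, $T_eX\subset\f_0\oplus\f_2$, and $\f_0$ is the reflection representation of $A=S_3$. By Proposition \ref{components}, the subgroup $A_y$ is not normal, so it has order two, and it fixes $X_y\simeq\z/W'$ pointwise. We have $W'\subset W(\Sh)$ because $\C[\Sh]^G\subset\C[X_y]$. If $W'$ were trivial, then $T_eX_y$ would be $\f_0$, which is not fixed by $A_y$. So $\C[X_y]=\C[a,\kappa]$, and $a$ is a coordinate on the line $\f_0^{A_y}$. The quadratic and cubic invariants of $\f_0$ then give $a^2,a^3\in\C[\Sh]^G$.

Now embed $X$ in $T_eX$, compatibly with $A$ and with the grading. The component of $X_y$ in each copy of the reflection representation in degree two is given by a function $b\kappa+b'a^2$ on the line fixed by $A_y$. If all the constants $b$ were zero, we would get $\C[\Sh]^G=\C[\kappa,a^2,a^3]$, which fails to be normal along a whole line. So some $b$ is non-zero. The invariant pairing of that copy with $\f_0$ gives $a(b\kappa+b'a^2)\in\C[\Sh]^G$, and the claim follows.

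Thus $\Sh/G$ is a plane in which one tangent vector has been collapsed. Its only non-normal point is isolated, so by Serre's criterion neither $\Sh/G$ nor $S/G$ is Cohen--Macaulay.

\end{document}
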